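\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\sq}{\subseteq}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Minimal powers: a short proof]{Minimal powers of sequentially complete Abelian groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dikranjan and Uspenskij proved that a sequentially complete minimal Abelian group $G$ has a minimal countable power exactly when $G$ contains the connected component of its completion. They also proved that this fails for some such $G$, which can be taken countably compact, if and only if a measurable cardinal exists. Their argument rests on a long theorem of Dikranjan and Tka\v{c}enko about connected components and on the general theory of products of minimal groups. We give a short proof of these results, including the theorem on components. From the theory of minimal groups we use only the description of minimal Abelian groups as dense essential subgroups of compact groups.
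\end{abstract}

\maketitle

\section{Introduction}

All groups are Abelian and all group topologies are Hausdorff. We write $\T=\R/\Z$, and $\|t\|$ is the distance from $t\in\T$ to $0$. For a prime $p$, the group of $p$-adic integers is $\Z_p$, and $\Z(p^\infty)$ is the $p$-primary part of $\T$. A topological group $G$ has completion $\widetilde G$, weight $w(G)$ and zero component $c(G)$.

\subsection{Minimal groups and their powers}

A topological group is \emph{minimal} if it admits no strictly coarser Hausdorff group topology \cite{St}. Products of minimal groups need not be minimal. Dikranjan and Shakhmatov \cite{DS} asked whether $G^\omega$ is minimal when $G$ is minimal and countably compact. Dikranjan and Tonolo \cite{DTo} treated the $\omega$-bounded groups. The full answer is due to Dikranjan and Uspenskij \cite{DU}, who worked with \emph{sequentially complete} groups, that is, groups $G$ that are sequentially closed in $\widetilde G$. We reprove their four main theorems, keeping their lettering.

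\begin{thmA}
If $G$ is minimal and sequentially complete, then these conditions are equivalent:
\begin{itemize}
\item[(a)] $G^\kappa$ is minimal for every cardinal $\kappa$;
\item[(b)] $G^\omega$ is minimal;
\item[(c)] $c(\widetilde G)\sq G$, so that $c(G)$ equals the compact group $c(\widetilde G)$.
\end{itemize}
\end{thmA}

\subsection{The structure of the connected component}

Whether (c) can fail is a question of set theory. A cardinal $\alpha$ is \emph{Ulam-measurable} if it carries a countably complete free ultrafilter. It is \emph{measurable} if it is uncountable and carries an $\alpha$-complete one. The first property passes to larger cardinals, and the least Ulam-measurable cardinal, if there is one, is measurable \cite[Chapter 10]{J}.

\begin{thmB}
For an infinite cardinal $\alpha$ these conditions are equivalent:
\begin{itemize}
\item[(a)] $\alpha$ is Ulam-measurable;
\item[(b)] some connected, sequentially complete, minimal group of weight $\alpha$ is not compact;
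\item[(c)] some connected, $\omega$-bounded, torsion-free, minimal group of weight $\alpha$ is not compact.
\end{itemize}
When $\alpha$ is measurable, the group in \textup{(c)} can be taken $\beta$-bounded for all $\beta<\alpha$.
\end{thmB}

\begin{thmC}
Suppose that $G$ is minimal and sequentially complete.
\begin{itemize}
\item[(a)] Compactness of $c(G)$ implies that $c(G)=c(\widetilde G)$ and that $G/c(G)$ is minimal and sequentially complete.
\item[(b)] The group $c(G)$ is compact unless $w(c(G))$ is Ulam-measurable.
\end{itemize}
\end{thmC}

These theorems answer the question of \cite{DS}.

\begin{corollary}
If there is no measurable cardinal, then every power of every sequentially complete minimal group is minimal. If there is one, then $G^\omega$ fails to be minimal for some countably compact minimal group $G$.
\end{corollary}

In the first case, Theorem C gives condition (c) of Theorem A. In the second, the group of Theorem B(c) violates that condition.

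\begin{thmD}
If $G$ is sequentially complete and $G^\omega$ is minimal, then $G$ has a compact subgroup $N$ with $G/N\cong\prod_p B_p$, where $p$ runs over the primes and $B_p$ is a minimal $p$-group of finite exponent.
\end{thmD}

The hard part of Theorem C is not proved in \cite{DU}. It is taken from Dikranjan and Tka\v{c}enko \cite[Theorem 3.6]{DT}, whose proof is described in \cite{DU} as long and heavy. Theorem A is then deduced from Theorem C by means of torsion-free covers, a factorization theorem for totally disconnected groups, a three-space theorem, Stoyanov's theorem on powers and a general criterion for products. More recently, Dikranjan, He and Peng \cite{DHP} extended the theorem on components to locally minimal, locally precompact groups.

The proof below assumes none of these results. Its main tool is a Baire category lemma valid in every compact group (Lemma \ref{baire}), which gives Theorem A directly. For Theorem C we use a maximal independent set $I$ of characters as coordinates on $c(\widetilde G)$, and consider the sets of coordinates whose subgroup lies in $G$. The same lemma shows that these sets form a $\sigma$-ideal with no infinite disjoint family outside it (Lemma \ref{ideal}). Such an ideal either contains a cofinite set or yields a countably complete free ultrafilter. Finitely many missing coordinates are recovered by an explicit approximation (Lemma \ref{approx}).

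Background is collected in \S\ref{back} and the proofs are in \S\ref{proofs}. The origin of each ingredient is discussed in \S\ref{final}.

\subsection*{Notation and terminology}
We put $K[p]=\{x\in K:px=0\}$. A subgroup of $K$ is \emph{essential} if it has non-zero intersection with every non-zero closed subgroup of $K$. A group is \emph{$\beta$-bounded} if any $\beta$ of its elements lie in a common compact subgroup. Thus $\omega$-bounded groups are countably compact, and countably compact groups are sequentially complete. We use Pontryagin duality freely, together with the fact that homomorphisms into a divisible group extend from subgroups.

\section{Proofs of the main results}

\subsection{Background on minimality and duality}\label{back}

The only result on minimal groups that we quote combines the precompactness theorem of Prodanov and Stoyanov with the criterion of Stephenson and Prodanov.

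\begin{theorem}[\cite{PS,St,P}; see also \cite{DPS}]\label{crit}
An Abelian topological group $G$ is minimal if and only if $\widetilde G$ is compact and $G$ is essential in $\widetilde G$.
\end{theorem}

Let $K$ be a compact group with character group $X$. We identify $K$ with $\Hom(X,\T)$ under pointwise convergence. For a prime $p$ put
\[
K_p=\{x\in K:\chi(x)\in\Z(p^\infty)\text{ for all }\chi\in X\}=\Hom(X,\Z(p^\infty)).
\]
This is the group $td_p(K)$ of \cite{DPS,DU}. It is a $\Z_p$-module, the map $a\mapsto ax$ from $\Z_p$ to $K$ is continuous for each $x\in K_p$, and $(K^\kappa)_p=(K_p)^\kappa$.

\begin{lemma}\label{local}
A sequentially closed subgroup $G$ of $K$ is essential if and only if, for every prime $p$, we have $K[p]\sq G$ and
\begin{equation}\label{tors}
\text{for each $x\in K_p$ there is $k\ge0$ with $p^kx\in G$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $G$ be essential. It contains every subgroup of order $p$. For $0\ne x\in K_p$, the subgroup $\{a\in\Z_p:ax\in G\}$ is sequentially closed, hence closed. It is non-zero, since $G$ meets the compact group $\Z_px$ non-trivially. So it contains some $p^k$.

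Conversely, let $L\ne0$ be a closed subgroup of $K$. Its character group has a non-zero homomorphism into some $\Z(p^\infty)$, so $L$ contains a non-zero $x\in K_p$. Take $k$ with $p^kx\in G$. Either $p^kx\neq0$, or $x$ has a multiple of order $p$. In both cases $L\cap G\ne0$.
\end{proof}

Next we put coordinates on $c(K)$. Let $\Sigma=\Hom(\Q,\T)$ be the solenoid, a compact, connected, metrizable, torsion-free group. Both $\Sigma$ and $\Sigma_p=\Hom(\Q,\Z(p^\infty))$ are divisible. Moreover, $\Sigma_p$ is dense in $\Sigma$, because it separates the points of $\Q$. Evaluation at $1$ maps $\Sigma$ onto $\T$ and $\Sigma_p$ onto $\Z(p^\infty)$.

Fix a maximal $\Z$-linearly independent set $I\sq X$. Every $\psi\in X$ satisfies a relation
\begin{equation}\label{rel}
m\psi=\sum_{\chi\in I}a_\chi\chi\qquad(m\ge1,\ a_\chi\in\Z,\ \text{almost all }a_\chi=0).
\end{equation}
Let $\varphi:\Sigma^I\to K$ be the dual of the map $X\to X\otimes\Q=\Q^{(I)}$. Explicitly,
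\begin{equation}\label{phi}
\psi(\varphi(z))=\sum_{\chi\in I}z_\chi(a_\chi/m);\quad\text{in particular, }\ \chi(\varphi(z))=z_\chi(1)\ \text{ for }\chi\in I.
\end{equation}
The image of $\varphi$ is the annihilator of the torsion subgroup of $X$, which is $c(K)$. Also $\varphi(\Sigma_p^I)\sq K_p$. For $S\sq I$ we regard $\Sigma^S$ as the group of all $z\in\Sigma^I$ that vanish outside $S$, and put
\[
C_S=\varphi(\Sigma^S).
\]
These groups are compact, connected and divisible, and $C_I=c(K)$.

\subsection{Proofs of Theorems A, B, C and D}\label{proofs}

Except in the construction for Theorem B, $G$ is a sequentially complete minimal group, $K=\widetilde G$, and $p$ is a prime. Thus $K$ is compact, and $G$ is a dense, sequentially closed subgroup satisfying the conditions of Lemma \ref{local}.

\begin{lemma}\label{baire}
Let $(x_n)$ be a sequence in $K_p$ such that each $\psi\in X$ vanishes at all but finitely many $x_n$. Then there is $k$ with $p^kx_n\in G$ for all $n$.
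\end{lemma}

\begin{proof}
By hypothesis, $s(a)=\sum_n a_nx_n$ defines a continuous homomorphism $s:\Z_p^\omega\to K$ with values in $K_p$, since each character sees only a fixed finite part of the sum. The subgroups
\[
H_k=\{a\in\Z_p^\omega:p^ks(a)\in G\}
\]
are sequentially closed, hence closed. They increase with $k$, and they cover $\Z_p^\omega$ by \eqref{tors}. By Baire's theorem some $H_k$ is open, so it contains all but finitely many of the unit vectors $e_n$. A larger $H_k$ contains them all, and $s(e_n)=x_n$.
\end{proof}

Call a set $S\sq I$ \emph{good} if $C_S\sq G$, and \emph{bad} otherwise.

\begin{lemma}\label{ideal}
\begin{itemize}
\item[(a)] Subsets and countable unions of good sets are good.
\item[(b)] If $S$ is bad, then for every $n$ there is $x\in C_S\cap K_p$ with $p^nx\notin G$.
\item[(c)] There is no infinite sequence of pairwise disjoint bad sets.
\end{itemize}
\end{lemma}

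\begin{proof}
(a) The claim about subsets is clear, so it suffices to consider a disjoint union $S=\bigcup_nS_n$ of good sets. Each $z\in\Sigma^S$ is the sum of the convergent series of its restrictions to the $S_n$. Hence $\varphi(z)$ is the limit of a sequence in $G$.

(b) Approximating every coordinate to within $1/j$, for $j=1,2,\dots$, we see that $\Sigma_p^S$ is sequentially dense in $\Sigma^S$. So $\varphi(\Sigma_p^S)\not\sq G$. This group is divisible and lies in $C_S\cap K_p$, which gives (b).

(c) Given disjoint bad sets $S_n$, choose $x_n\in C_{S_n}\cap K_p$ with $p^nx_n\notin G$. By \eqref{phi}, each $\psi\in X$ vanishes on all but finitely many $C_{S_n}$. This contradicts Lemma \ref{baire}.
\end{proof}

\begin{lemma}\label{approx}
If $I\setminus F$ is good for some finite $F\sq I$, then $c(K)\sq G$.
\end{lemma}

\begin{proof}
Let $x\in c(K)$. For $n\geq1$ choose $y_n\in c(K)$ with $n!\,y_n=x$. By density there is $g_n\in G$ with
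\[
\|\chi(g_n-y_n)\|<\frac1{n\cdot n!}\qquad(\chi\in F).
\]
By \eqref{phi}, the elements of $C_{I\setminus F}\sq G$ vanish on $F$ and take arbitrarily prescribed values on $I\setminus F$. Adding one of them to $g_n$, we arrange that also $\chi(g_n-y_n)=0$ for all $\chi\in I\setminus F$. Now let $\psi\in X$ be as in \eqref{rel}. For $n\ge m$ the number $n!/m$ is an integer, and
\[
\|\psi(n!\,g_n-x)\|=\Bigl\|\frac{n!}{m}\sum_\chi a_\chi\,\chi(g_n-y_n)\Bigr\|\le\frac1n\sum_\chi|a_\chi|.
\]
Hence $n!\,g_n\to x$, and $x\in G$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $J$ be the set of all $\chi\in I$ for which $\{\chi\}$ is good. It is cofinite in $I$ by Lemma \ref{ideal}(c), and $C_{\{\chi\}}\sq c(G)$ for $\chi\in J$. We show that $J$ is good if $c(G)$ is compact, and also if $w(c(G))$ is not Ulam-measurable. In both cases Lemma \ref{approx} then gives $c(G)=c(K)$.

The groups $C_{\{\chi\}}$, $\chi\in J$, generate a dense subgroup of $C_J$. So $J$ is good if $c(G)$ is compact.

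For $\chi\in J$ pick $x_\chi\in C_{\{\chi\}}$ with $\chi(x_\chi)\ne0$. By \eqref{phi}, $\chi$ vanishes at all the other chosen points. They therefore form a discrete subspace of $c(G)$, and $|J|\le w(c(G))$. Suppose that $J$ is bad. Some bad set $A\sq J$ cannot be split into two bad sets, since otherwise repeated splitting would contradict Lemma \ref{ideal}(c). The family
\[
\U=\{S\sq A: A\setminus S\text{ is good}\}
\]
is a countably complete proper filter by Lemma \ref{ideal}(a). It is an ultrafilter by the choice of $A$, and it is free because $A\sq J$. Thus $|A|$ is Ulam-measurable, and so is $w(c(G))$.

It remains to prove the assertion about the quotient in (a). Let $C=c(K)\sq G$ and let $q:K\to K/C$ be the quotient map. Then $G/C$ is the dense subgroup $q(G)$ of $K/C$. The character group of $K/C$ is a subgroup $Y$ of $X$. An element of $(K/C)_p$ is a homomorphism $Y\to\Z(p^\infty)$, and a null sequence in $K/C$ is a homomorphism from $Y$ to the group of null sequences in $\T$. Both targets are divisible, so these homomorphisms extend to $X$. In other words, $q(K_p)=(K/C)_p$, and null sequences lift to null sequences.

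Suppose that $q(g_n)\to q(x)$ with $g_n\in G$. Lift $q(x-g_n)$ to a null sequence $u_n$. The points $x-u_n\in g_n+C\sq G$ converge to $x$, so $x\in G$. Thus $q(G)$ is sequentially closed, and it inherits \eqref{tors} from $G$. Finally, if $p\,q(x)=0$, then $px=py$ for some $y\in C$, whence $x\in y+K[p]\sq G$. By Lemma \ref{local} and Theorem \ref{crit}, $q(G)$ is minimal.
\end{proof}

\begin{proof}[Proof of Theorem A]
Every power $G^\kappa$ is dense and sequentially closed in $K^\kappa$, so Lemma \ref{local} decides whether it is minimal. The implication (a) $\to$ (b) is trivial.

(b) $\to$ (c). If $I$ is bad, Lemma \ref{ideal}(b) provides $x_n\in K_p$ with $p^nx_n\notin G$. Then no multiple $p^kx$ of the point $x=(x_n)\in(K^\omega)_p$ lies in $G^\omega$. So $G^\omega$ is not minimal.

(c) $\to$ (a). Since $K^\kappa[p]\sq G^\kappa$, it is enough to prove, for each prime $p$, that
\begin{equation}\label{bound}
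p^kK_p\sq G\quad\text{for some }k.
\end{equation}
If this fails, choose $x_n\in K_p$ with $p^{2n}x_n\notin G$. By \eqref{phi}, some element of $\varphi(\Sigma_p^I)\sq G\cap K_p$ takes the same values on $I$ as $x_n$. After subtracting it, we may assume that $\chi(x_n)=0$ for all $\chi\in I$. For $\psi$ as in \eqref{rel}, the order of $\psi(x_n)$ is then a power of $p$ dividing $m$, so $\psi(p^nx_n)=0$ for $n\ge m$. Lemma \ref{baire}, applied to the sequence $(p^nx_n)$, yields $k$ with $p^{k+n}x_n\in G$ for all $n$. Taking $n=k$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem B]
Clearly (c) implies (b), and (b) implies (a) by Theorem C(b). Assume (a), and let $\U$ be a countably complete free ultrafilter on $\alpha$. We use the group of \cite{DU}, written as
\[
G=\bigcup_{S\in\U}G_S,\qquad G_S=\{z\in\Sigma^\alpha:z_i(1)=0\text{ for all }i\in S\}.
\]
The $G_S$ are compact subgroups and $G_S+G_{S'}\sq G_{S\cap S'}$. So $G$ is a group, and it is $\beta$-bounded whenever $\U$ is closed under intersections of $\beta$ sets. This holds for $\beta=\omega$. If $\alpha$ is measurable, $\U$ can be chosen so that it holds for all $\beta<\alpha$.

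Since $\U$ is free, $G$ contains the direct sum $\Sigma^{(\alpha)}$, which is connected and dense in $\Sigma^\alpha$. Hence $G$ is connected, dense, torsion-free and of weight $\alpha$. It omits every constant point $z$ with $z_i(1)\ne0$, so it is not compact.

Let $z\in\Sigma_p^\alpha$. The countably many sets $\{i:p^kz_i(1)=0\}$ cover $\alpha$, so one of them belongs to $\U$. For that $k$ we have $p^kz\in G$. As $\Sigma^\alpha[p]=0$, Lemma \ref{local} and Theorem \ref{crit} show that $G$ is minimal.
\end{proof}

\begin{proof}[Proof of Theorem D]
The group $G$ is minimal, being a direct factor of $G^\omega$. By Theorems A and C(a) we may replace $G$ by $G/c(G)$, since compact subgroups of this quotient have compact preimages. So assume that $c(K)=0$. Then $X$ is torsion, and its primary decomposition gives $K=\prod_pK_p$ with each $K_p$ compact.

Any $x=(x_p)\in K$ is the sum of the series $\sum_px_p$. Conversely, each $x_p$ is the limit of a sequence of integer multiples of $x$, by the Chinese remainder theorem. Hence $G=\prod_pG_p$, where $G_p=G\cap K_p$ is dense in $K_p$.

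By \eqref{bound}, choose $k_p$ with $p^{k_p}K_p\sq G_p$. Put $N_p=p^{k_p+1}K_p$, $N=\prod_pN_p$ and $B_p=G_p/N_p$. Then $N$ is compact and $G/N\cong\prod_pB_p$. If $x,y\in K_p$ and $px=p^{k_p+1}y$, then $x\in p^{k_p}y+K[p]\sq G_p$. So the dense subgroup $B_p$ of the compact $p$-group $K_p/N_p$, which has finite exponent, contains all elements of order $p$. It is therefore essential, and hence minimal.
\end{proof}

\section{Final comments}\label{final}

Several ingredients above are borrowed.
\begin{itemize}
\item Localization at a prime and condition \eqref{bound} are due to Stoyanov \cite{S}. Lemma \ref{local} is a form of the local criterion \cite[Theorem 4.3.7]{DPS}.
\item Lemma \ref{baire} adapts the Baire argument that \cite{DU} applies to pro-$p$ groups. Stated for arbitrary compact groups, it serves for the connected part as well.
\item Torsion-free covers, and the sequential density behind Lemma \ref{ideal}(b), occur in \cite[Proposition 2.7 and Theorem 2.9]{DT}.
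\item The passage from a $\sigma$-ideal to an ultrafilter goes back to Ulam \cite{U}. It is familiar from \L o\'s's theorem on slender groups \cite[\S94]{F} and from work on sequentially continuous homomorphisms such as \cite{V}.
\item The example for Theorem B and the choice of $N$ in Theorem D are those of \cite{DU}.
\end{itemize}
What this note offers is the direct route through Lemmas \ref{baire}--\ref{approx}, which needs no reduction to connected, totally disconnected or torsion-free groups for Theorems A and C. Our account of \cite{DT} follows \cite{DU}. We have not compared our argument line by line with the proofs in \cite{DT} or \cite[\S4]{DHP}, and individual steps may have counterparts there.

The proof of the equality $c(G)=c(K)$ in Theorem C used only that $G$ is dense, is sequentially closed, and satisfies \eqref{tors} for one prime $p$. As in Lemma \ref{local}, condition \eqref{tors} holds as soon as $G$ meets every copy of $\Z_p$ in $K$ non-trivially. The same hypotheses give $w(c(G))=w(c(K))$. Indeed, for finite $I$ Lemma \ref{approx} applies with $F=I$, while for infinite $I$ we have $w(c(K))\le|I|=|J|\le w(c(G))$. A dense locally minimal subgroup of $K$ meets every copy of $\Z_p$ non-trivially \cite[\S2.1]{DHP}. So the argument also proves the precompact case of the theorem on components in \cite{DHP}.

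\end{document}
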